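# Bootstrapping First-Price Pacing Equilibrium by Comparison

Claude

*Autonomous unpublished manuscript*

## Abstract

First-price pacing equilibrium (FPPE) describes how budgets are managed across a large number of first-price auctions. Liao and Kroer (2024) designed a bootstrap for FPPE and proved it consistent when no buyer is degenerate. Their proof uses empirical process theory and weak epi-convergence. We give a short elementary proof. A comparison principle traps the observed equilibrium between two explicit vectors. This yields its limit distribution and identifies the unpaced buyers exactly, after which the bootstrap program can be solved in closed form. The only limit theorems we quote are the central limit theorem for a sample mean and its bootstrap version. The argument also removes both rate conditions on the tuning parameters.

## 1. Introduction

The bootstrap estimates a sampling distribution from a single dataset. It can fail when the parameter lies on the boundary of its domain (Andrews, 2000), and pacing in advertising auctions naturally produces such parameters. The platform scales each buyer's bids by a multiplier in $[0,1]$, and every buyer with money left over has multiplier exactly one. The resulting steady state is the FPPE of Conitzer et al. (2022).

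The main theorem of Liao and Kroer (2024, Theorem 4) gives a consistent bootstrap for markets that contain such buyers. Its proof treats FPPE as a general constrained, nonsmooth $M$-estimator. We use the order structure of the auction instead: multipliers at which nobody overspends lie below the equilibrium, and multipliers at which no paced buyer underspends lie above it. The equilibrium can therefore be located by checking signs at finitely many nonrandom points, where Chebyshev's inequality suffices.

We make two contributions.

**We give a self-contained proof of the bootstrap theorem.** This includes the limit distribution of FPPE, which the original proof imports from Liao and Kroer (2023). We use no lemma from either paper. Table 1 compares the two arguments.

**We weaken the hypotheses.** The stepsize $\epsilon_t$ and the threshold $\delta_t$ may tend to zero at any rate. The same argument shows that the ordinary multinomial bootstrap is consistent when no buyer is degenerate.

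| Task | Liao and Kroer (2023, 2024) | This paper |
|---|---|---|
| Limit distribution | Shapiro's theorem, VC classes, stochastic equicontinuity | Comparison with two test vectors |
| Unpaced buyers | An $o_p(t^{-1/2})$ rate | Exact equality, from the same comparison |
| Bootstrap score | Bootstrap equicontinuity | One second-moment bound |
| Bootstrap program | Weak epi-convergence, argmin theorem | Closed form |

*Table 1. Ingredients of the two proofs.*

**Notations.** Inequalities between vectors, quotients of vectors, the maximum $\vee$ and the minimum $\wedge$ are coordinatewise. The norm $\|\cdot\|$ is Euclidean. The data $\gamma=(\theta^1,\dots,\theta^t)$ are i.i.d. items. The weights $(W_1,\dots,W_t)$ are independent of $\gamma$ and multinomial with $t$ trials and equal cell probabilities. For a function $g$ of an item, $\mathbb E g$ is its population mean, and

$$P_tg=\frac1t\sum_{\tau=1}^t g(\theta^\tau),\qquad P_t^bg=\frac1t\sum_{\tau=1}^t W_\tau g(\theta^\tau).$$

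The symbols $o_p$, $O_p$ and "w.h.p." (with probability tending to one) refer to the joint law of the data and the weights.

**Bootstrap Consistency.** Let $\mathrm{BL}_1$ be the set of 1-Lipschitz functions $\phi:\mathbb R^n\to[-1,1]$. For a distribution $L$, we write $X_t\overset{p}{\rightsquigarrow}L$ when

$$\sup_{\phi\in \mathrm{BL}_1}\Big|\mathbb E[\phi(X_t)\mid\gamma]-\int\phi\,dL\Big|\overset{p}{\to}0 .$$

App. A discusses earlier work and credits the ideas we borrow.

## 2. Review of FPPE

### 2.1 First-Price Pacing Equilibrium

There are $n$ buyers, with budgets $b_i>0$ and measurable valuations $v_i:\Theta\to[0,\bar v]$. The supply is a probability distribution on the item set $\Theta$. Given multipliers $\beta$, buyer $i$ bids $\beta_iv_i(\theta)$ on item $\theta$. Each item goes to its highest bidders, who pay their bids. In an FPPE, no buyer exceeds their budget, and any buyer who does not exhaust it has $\beta_i=1$.

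For $\beta\in(0,\infty)^n$, define

$$f(\theta,\beta)=\max_i\beta_iv_i(\theta),\qquad F(\theta,\beta)=f(\theta,\beta)-\sum_i b_i\log\beta_i ,$$

and let $H(\beta)=\mathbb EF(\cdot,\beta)$ and $H_t(\beta)=P_tF(\cdot,\beta)$. The equilibrium multipliers of the limit market and of the observed market solve the dual Eisenberg–Gale programs (Conitzer et al., 2022; Gao and Kroer, 2023):

$$\beta^*=\operatorname*{argmin}_{\beta\in(0,1]^n}H(\beta),\qquad \beta^\gamma=\operatorname*{argmin}_{\beta\in(0,1]^n}H_t(\beta).$$

Both objectives are strictly convex and blow up as any $\beta_i\downarrow0$, so the minimizers exist and are unique. Let $\delta_i^*$ be the leftover budget of buyer $i$ in the limit market. The unpaced and paced buyers are

$$I_==\{i:\beta_i^*=1\},\qquad I_<=\{i:\beta_i^*<1\}.$$

The subdifferential of $f(\theta,\cdot)$ at $\beta$ is the convex hull of the vectors $v_i(\theta)e_i$, where $i$ ranges over the highest bidders. Fix any measurable selection $\mu(\theta,\beta)$ from it, that is, any tie-breaking rule. Then $\|\mu\|\le\bar v$, and

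$$D_F(\theta,\beta)=\mu(\theta,\beta)-b/\beta$$

is a subgradient of $F(\theta,\cdot)$. We write $\mu^*=\mu(\cdot,\beta^*)$ and $\Sigma=\operatorname{Cov}(\mu^*)$.

### 2.2 Smoothness and Nondegeneracy Assumptions

Our assumptions are those of Liao and Kroer (2024).

**Assumption 1 (SMO).** $H$ is $C^2$ on a neighborhood of $\beta^*$.

**Assumption 2 (SCS).** No buyer is degenerate: $\delta_i^*>0$ for all $i\in I_=$.

Since $\mathbb Ef$ is convex, the Hessian $\mathcal H=\nabla^2H(\beta^*)$ dominates $\operatorname{Diag}(b_i/\beta_i^{*2})$ and is positive definite. Let $A$ be the $n\times n$ matrix whose $I_<\times I_<$ block is $(\mathcal H_{I_<I_<})^{-1}$ and whose other entries are zero. Liao and Kroer denote it by $(P\mathcal HP)^\dagger$. For every $a\in\mathbb R^n$,

$$(Aa)_i=0\quad(i\in I_=),\qquad(\mathcal HAa)_i=a_i\quad(i\in I_<).\tag{1}$$

The object to be estimated is $\mathcal J_{\mathsf{FPPE}}$, the limit distribution of $\sqrt t(\beta^\gamma-\beta^*)$.

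## 3. Bootstrapping FPPE

### 3.1 The Limit Distribution of FPPE

Let $G_t=\sqrt t(P_t-\mathbb E)\mu^*$.

**Theorem 1.** *Let SMO and SCS hold. Then w.h.p. $\beta_i^\gamma=1$ for all $i\in I_=$, and*

$$\sqrt t(\beta^\gamma-\beta^*)=-AG_t+o_p(1).$$

*In particular, $\mathcal J_{\mathsf{FPPE}}=\mathcal N(0,A\Sigma A)$.* Proof in App. B.2.

The expansion is due to Liao and Kroer (2023). Our proof rounds $G_t$ up and down to a grid and substitutes each rounded value into the expansion. The two resulting vectors lie on either side of $\beta^\gamma$. Consistency, the rate, the limit law and the identification of $I_=$ all follow from this one pair of inequalities.

### 3.2 Bootstrapping FPPE without Degenerate Buyers

The estimator of Liao and Kroer (2024) takes a threshold $\delta_t$, a stepsize $\epsilon_t$ and a Hessian estimate $\widehat{\mathcal H}$. Set

$$\widehat I_==\{i:\beta_i^\gamma>1-\delta_t\},\qquad \widehat B=\{\beta\in[0,1]^n:\beta_i=1\text{ for } i\in\widehat I_=\},$$

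and let $G^b=\sqrt t(P_t^b-P_t)D_F(\cdot,\beta^\gamma)$. The estimator is any measurable choice of

$$\beta^b\in\operatorname*{argmin}_{\beta\in\widehat B}\ \epsilon_t(G^b)^{\mathsf T}(\beta-\beta^\gamma)+\tfrac12(\beta-\beta^\gamma)^{\mathsf T}\widehat{\mathcal H}(\beta-\beta^\gamma).\tag{2}$$

Only the symmetric part of $\widehat{\mathcal H}$ enters (2), so we take it to be symmetric.

**Theorem 2 (Main theorem).** *Let SMO and SCS hold. Let $\delta_t$ and $\epsilon_t$ be positive sequences tending to zero, and suppose $\widehat{\mathcal H}\overset p\to\mathcal H$. Then*

$$\epsilon_t^{-1}(\beta^b-\beta^\gamma)\overset{p}{\rightsquigarrow}\mathcal J_{\mathsf{FPPE}} .$$

Proof in App. B.3.

Theorem 4 of Liao and Kroer (2024) is this statement with the additional hypotheses $\sqrt t\,\epsilon_t\to\infty$ and $\sqrt t\,\delta_t\to c\in(0,\infty]$. We can omit them because w.h.p. $\beta^\gamma$ lies exactly on the correct face of the cube.

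The same argument applies if one simply recomputes the equilibrium on resampled items.

**Corollary 3.** *Let SMO and SCS hold, and let $\tilde\beta$ minimize $P_t^bF(\cdot,\beta)$ over $(0,1]^n$. Then $\sqrt t(\tilde\beta-\beta^\gamma)\overset{p}{\rightsquigarrow}\mathcal J_{\mathsf{FPPE}}$.* Proof in App. B.4.

This does not conflict with the example of bootstrap failure in Liao and Kroer (2024, Theorem 2), whose only buyer is degenerate.

## 4. Future Directions

The comparison principle holds at every sample size, so it may lead to explicit error bounds for the bootstrap. It would also be interesting to extend the argument to the mechanisms studied by Afiouni and Kroer (2026), whose budget-feasible multipliers have a similar order structure.

## Appendix A. Related Work

**Statistical Inference for FPPE.** Liao and Kroer (2023) prove asymptotic normality by verifying the conditions of Shapiro (1989) with empirical process theory. They also observe that SMO rules out ties, which we reprove in Claim 2. The estimator (2) is from Liao and Kroer (2024), who build on Cattaneo et al. (2020) and Li (2023). Their proof of its consistency, the only one we know of, further relies on Wellner and Zhan (1996) and Hong and Li (2020).

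**Convex $M$-estimators.** Convexity can replace empirical process theory in deriving limit distributions (Haberman, 1989; Niemiro, 1992; Hjort and Pollard, 1993), and Brunel (2025) develops this approach under convex constraints. It is the closest alternative route to the limit law in Theorem 1. That route upgrades pointwise convergence of random convex functions to locally uniform convergence, localizes the minimizer, and analyzes the local geometry of the constraint set. Claim 1 replaces all three steps, and it identifies the active constraints as well.

**Comparison Arguments.** Part (a) of Claim 1 is the maximality of FPPE among budget-feasible multipliers, due to Conitzer et al. (2022). We prove both parts by the lattice argument of Topkis (1978). Locating an estimator by the sign of its estimating function at fixed points is the method of Ghosh (1971) for sample quantiles. Rounding to a grid is Le Cam's discretization device (van der Vaart, 1998, Section 5.7). Our contribution is to combine these ideas for FPPE, where the comparison principle makes Ghosh's one-dimensional method work in $n$ dimensions and at the boundary.

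**Strict Complementarity.** Exact identification of active constraints under strict complementarity is a familiar phenomenon in optimization (Burke and Moré, 1988). Corollary 3 agrees with the general link between bootstrap consistency and linearity of the limit (Fang and Santos, 2019).

## Appendix B. Proofs

Besides the multivariate central limit theorem, we use its bootstrap version for a sample mean (Bickel and Freedman, 1981; van der Vaart, 1998, Theorem 23.4).

**Fact.** *Let $Y_1,Y_2,\dots$ be i.i.d. random vectors with finite covariance matrix $V$, independent of the multinomial weights. For almost every realization of the sequence, the conditional law of $t^{-1/2}\sum_{\tau\le t}(W_\tau-1)Y_\tau$ converges weakly to $\mathcal N(0,V)$.*

Weak convergence on $\mathbb R^n$ is equivalent to convergence of integrals uniformly over $\mathrm{BL}_1$ (Dudley, 2002, Theorem 11.3.3).

### B.1 Two Properties of the Eisenberg–Gale Objective

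If $g=P_tD_F(\cdot,\beta)$, then $\beta_ig_i$ is the spending of buyer $i$ minus their budget. The first claim is thus the comparison principle described in the introduction.

**Claim 1 (Comparison).** *Let $\beta\in(0,1]^n$ and $g\in\partial H_t(\beta)$.*

*(a) If $g\le0$, then $\beta\le\beta^\gamma$.*

*(b) If $g_i\ge0$ whenever $\beta_i<1$, then $\beta^\gamma\le\beta$.*

*Proof.* Let $u=\beta\vee\beta^\gamma$ and $\ell=\beta\wedge\beta^\gamma$. Both lie in $(0,1]^n$. Since $v\ge0$, the value $f(\theta,u)$ is the larger of $f(\theta,\beta)$ and $f(\theta,\beta^\gamma)$, while $f(\theta,\ell)$ is at most the smaller. Also $\log u_i+\log\ell_i=\log\beta_i+\log\beta_i^\gamma$. Hence

$$H_t(u)+H_t(\ell)\le H_t(\beta)+H_t(\beta^\gamma).\tag{3}$$

In case (a), $H_t(\ell)\ge H_t(\beta)+g^{\mathsf T}(\ell-\beta)\ge H_t(\beta)$. Then (3) gives $H_t(u)\le H_t(\beta^\gamma)$, so $u=\beta^\gamma$ by uniqueness of the minimizer.

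In case (b), $u-\beta$ is nonnegative and vanishes wherever $\beta_i=1$. Hence $H_t(u)\ge H_t(\beta)+g^{\mathsf T}(u-\beta)\ge H_t(\beta)$, and (3) gives $\ell=\beta^\gamma$ in the same way. ∎

**Claim 2 (Few items change hands).** *Let SMO hold.*

*(a) $\mathbb ED_F(\cdot,\beta)=\nabla H(\beta)$ for $\beta$ near $\beta^*$, and $\nabla H(\beta^*)=-\delta^*$.*

*(b) Let $\beta_t\in(0,\infty)^n$ be a function of the data with $\beta_t\overset p\to\beta^*$, and let $\Delta_t=\mu(\cdot,\beta_t)-\mu^*$. Then $\sqrt t(P_t^b-P_t)\Delta_t=o_p(1)$. If $\beta_t$ is nonrandom, then also $\sqrt t(P_t-\mathbb E)\Delta_t=o_p(1)$.*

*Proof.* (a) Integrating the subgradient inequality shows that $\mathbb ED_F(\cdot,\beta)$ is a subgradient of $H$ at $\beta$. It therefore equals $\nabla H(\beta)$ wherever $H$ is differentiable, whatever the tie-breaking rule.

At $\beta^*$, compare a rule that breaks ties in favor of buyer $i$ with one that breaks them against $i$. The two expectations agree, so

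$$\mathbb E\big[v_i\,\mathbf 1\{i\text{ shares the highest bid with another buyer}\}\big]=0 .$$

Thus for almost every $\theta$, either $v(\theta)=0$ or the highest bidder at $\beta^*$ is unique. In particular, buyer $i$ pays $\beta_i^*\mathbb E\mu_i^*$ in the limit market. This gives

$$\nabla_iH(\beta^*)=\mathbb E\mu_i^*-b_i/\beta_i^*=-\delta_i^*/\beta_i^*=-\delta_i^*,$$

where the last equality holds because $\delta_i^*=0$ unless $\beta_i^*=1$.

(b) Let $r(\theta)$ be the gap between the two highest bids at $\beta^*$, divided by $2\bar v$. Set $r(\theta)=\infty$ if $v(\theta)=0$ or $n=1$. We have just shown that $r>0$ almost surely. If $\|\beta-\beta^*\|<r(\theta)$, then every bid moves by less than half the gap, so $\mu(\theta,\beta)=\mu^*(\theta)$. Hence, for every $\rho>0$,

$$\mathbb E\big[P_t\|\Delta_t\|^2\big]\le4\bar v^2\big(\mathbb P(r(\theta^1)\le\rho)+\mathbb P(\|\beta_t-\beta^*\|>\rho)\big).$$

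Letting $t\to\infty$ and then $\rho\downarrow0$ shows that the left side tends to zero.

Given the data, $\Delta_t$ is a fixed function and $P_t^b\Delta_t$ is an average of $t$ i.i.d. draws with mean $P_t\Delta_t$. So the second moment of $\sqrt t(P_t^b-P_t)\Delta_t$ is at most $\mathbb E[P_t\|\Delta_t\|^2]$. For nonrandom $\beta_t$, the same bound holds for $\sqrt t(P_t-\mathbb E)\Delta_t$, because the items are i.i.d. Chebyshev's inequality completes the proof. ∎

### B.2 Proof of Theorem 1

*Step 1. Evaluate the subgradient at a fixed test vector.* For fixed $a\in\mathbb R^n$, let

$$\beta(a)=\beta^*-Aa/\sqrt t,\qquad g(a)=P_tD_F(\cdot,\beta(a)).$$

By (1), $\beta_i(a)=1$ for $i\in I_=$. For large $t$ we also have $\beta(a)\in(0,1]^n$, and $g(a)\in\partial H_t(\beta(a))$. Claim 2 and SMO give

$$\begin{aligned}\sqrt t\,\big(g(a)+\delta^*\big)&=G_t+\sqrt t\big(\nabla H(\beta(a))-\nabla H(\beta^*)\big)+\sqrt t(P_t-\mathbb E)\big(\mu(\cdot,\beta(a))-\mu^*\big)\\&=G_t-\mathcal HAa+o_p(1).\end{aligned}$$

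Here $G_t=O_p(1)$, since $\mathbb E\|G_t\|^2\le\bar v^2$. Moreover, $\delta_i^*=0$ on $I_<$, and $\delta_i^*>0$ on $I_=$ by SCS. Using (1), we obtain

$$\sqrt t\,g_i(a)=G_{t,i}-a_i+o_p(1)\quad(i\in I_<),\qquad g_i(a)<0\ \text{ w.h.p.}\quad(i\in I_=).\tag{4}$$

*Step 2. Trap the equilibrium.* Fix $\eta,M>0$ and consider the finite grid $\Lambda=\eta\mathbb Z^n\cap[-M-2\eta,M+2\eta]^n$. Let $E_t$ be the event that, for every $a\in\Lambda$,

$$|\sqrt t\,g_i(a)-G_{t,i}+a_i|\le\eta\quad(i\in I_<),\qquad g_i(a)<0\quad(i\in I_=).$$

Since $\Lambda$ is finite, (4) gives $\mathbb P(E_t)\to1$. On $E_t\cap\{\|G_t\|\le M\}$, choose $a,a'\in\Lambda$ with

$$\eta\le a_i-G_{t,i}\le2\eta,\qquad\eta\le G_{t,i}-a_i'\le2\eta\qquad\text{for all }i.$$

Then $g(a)\le0$, and $g_i(a')\ge0$ for all $i\in I_<$. By Claim 1,

$$\beta(a)\le\beta^\gamma\le\beta(a').$$

On $I_=$ both bounds equal one, so $\beta_i^\gamma=1$ there. Rearranging the same inequalities gives

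$$A(G_t-a)\le\sqrt t(\beta^\gamma-\beta^*)+AG_t\le A(G_t-a').$$

Every coordinate of the middle term is therefore at most $2\eta\max_i\sum_j|A_{ij}|$ in absolute value.

These conclusions hold with probability at least $1-\mathbb P(\|G_t\|>M)-o(1)$. Since $G_t=O_p(1)$ and $\eta,M$ are arbitrary, the first two assertions follow. The central limit theorem gives $G_t\overset d\to\mathcal N(0,\Sigma)$, which proves the last. ∎

### B.3 Proof of Theorem 2

*Step 1. Replace the score.* Let $G_*^b=\sqrt t(P_t^b-P_t)\mu^*$. Its second moment is at most $\bar v^2$, so $G_*^b=O_p(1)$. The term $b/\beta^\gamma$ cancels in $G^b$ because the weights sum to $t$. By Theorem 1 we may apply Claim 2(b) with $\beta_t=\beta^\gamma$, which gives

$$G^b=G_*^b+o_p(1).$$

*Step 2. Solve the quadratic program.* By Theorem 1, w.h.p. $\beta_i^\gamma=1>1-\delta_t$ for $i\in I_=$, and $\beta_i^\gamma<1-\delta_t$ for $i\in I_<$. So w.h.p. $\widehat I_==I_=$, and $\beta^\gamma$ lies in the affine space

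$$S=\{\beta\in\mathbb R^n:\beta_i=1\text{ for }i\in I_=\}.$$

W.h.p. $\widehat{\mathcal H}$ is also positive definite. In that case define $\widehat A$ from $\widehat{\mathcal H}$ as $A$ was defined from $\mathcal H$, and otherwise set $\widehat A=0$. Then $\widehat A\overset p\to A$.

On these events, the objective in (2) has the unique minimizer $\beta^\gamma-\epsilon_t\widehat AG^b$ over $S$. This point converges in probability to $\beta^*$, whose coordinates in $I_<$ lie in $(0,1)$. So w.h.p. it belongs to $S\cap[0,1]^n=\widehat B$, and hence equals $\beta^b$. Writing $X_t=\epsilon_t^{-1}(\beta^b-\beta^\gamma)$, we have $X_t=-\widehat AG^b$ w.h.p. By Step 1,

$$X_t=-AG_*^b+o_p(1).\tag{5}$$

*Step 3. Pass to the conditional law.* We have

$$\sup_{\phi\in\mathrm{BL}_1}\big|\mathbb E[\phi(X_t)-\phi(-AG_*^b)\mid\gamma]\big|\le\mathbb E\big[\min\{2,\|X_t+AG_*^b\|\}\mid\gamma\big].$$

By (5), the expectation of the right side tends to zero, so the right side is $o_p(1)$. The Fact, applied to $Y_\tau=-A\mu^*(\theta^\tau)$, gives $-AG_*^b\overset p\rightsquigarrow\mathcal N(0,A\Sigma A)$. This distribution is $\mathcal J_{\mathsf{FPPE}}$ by Theorem 1, and the triangle inequality gives $X_t\overset p\rightsquigarrow\mathcal J_{\mathsf{FPPE}}$. ∎

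### B.4 Proof of Corollary 3

Claim 1 holds for any list of $t$ items, so it applies to the resampled market. In that market, $\tilde g(a)=P_t^bD_F(\cdot,\beta(a))$ is a subgradient at $\beta(a)$. Claim 2(b) gives

$$\sqrt t\big(\tilde g(a)-g(a)\big)=G_*^b+o_p(1).$$

Thus (4) holds for $\tilde g$ with $G_t+G_*^b=O_p(1)$ in place of $G_t$. Step 2 of App. B.2 then yields

$$\sqrt t(\tilde\beta-\beta^*)=-A(G_t+G_*^b)+o_p(1).$$

Subtracting the expansion in Theorem 1 gives (5) for $X_t=\sqrt t(\tilde\beta-\beta^\gamma)$, and Step 3 of App. B.3 finishes the proof. ∎
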